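\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[font=small,labelfont=bf,margin=1cm]{caption}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\paths}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\load}{load}

\begin{document}

\title{\bf Single-crossing multiflows and rooted cut packings\\ in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-8mm}
\begin{abstract}
By a theorem of Seymour, a feasible multiflow problem with integer data has a half-integer solution when its supply and demand edges together form a planar graph. Pfeiffer asked in 1990 whether, on the torus, a quarter-integer solution at least guarantees a half-integer one. We show that it does not, and that a single crossing between two demand edges already removes every bound on the denominators. In fact, such instances represent arbitrary systems of linear equations on the unit cube, preserving $1/k$-integrality for all $k$ at once. On the polar side we answer a question of Schrijver affirmatively: a bipartite plane graph has disjoint cuts that realize both the distances between boundary vertices and all distances from one boundary vertex.
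\end{abstract}

\begin{figure}[h!]
\centering
\begin{tikzpicture}[xscale=1.25,yscale=.95]
\foreach \sg in {1,-1}{
 \begin{scope}[yscale=\sg]
  \draw (0,0)--(1,.3)--(2,0)--(3,.3)--(4,.3)--(5,0);
  \draw (0,1.2)--(5,1.2) (0,2.2)--(5,2.2);
  \foreach \xa/\ya in {0/0,1/.3,2/0,3/.3,4/.3,5/0}{\draw (\xa,\ya)--(\xa,2.2);}
  \foreach \xa/\ya/\yb/\yc in {0/0/.3/1.2,1/.3/0/1.2,2/0/.3/1.2,3/1.2/1.2/2.2,4/1.2/1.2/2.2}{
    \draw (\xa,\yc)--(\xa+.5,\yc-.5)--(\xa+1,\yb);
    \draw[red,dashed,thick] (\xa,\ya)--(\xa+.5,\yc-.5)--(\xa+1,\yc);
    \node[circle,fill,inner sep=1.2pt] at (\xa+.5,\yc-.5) {};}
 \end{scope}}
\foreach \xa in {0,2,5}{\node[circle,draw,fill=white,inner sep=1.8pt] at (\xa,0) {};}
\node[left] at (0,2.2) {$s_1$};  \node[right] at (5,-2.2) {$t_1$};
\node[left] at (0,-2.2) {$s_2$}; \node[right] at (5,2.2) {$t_2$};
\node at (5.6,1.1) {$\Gamma$};   \node at (5.6,-1.1) {$\Gamma'$};
\end{tikzpicture}
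\caption{The graph associated to $A=\left(\begin{smallmatrix}2&1\\0&2\end{smallmatrix}\right)$. Supply edges are solid and short demand edges are dashed. The two grids share only the white vertices. The long demand edges $s_1t_1$ and $s_2t_2$ (not drawn) cross once in the outer face.\label{fig:grid}}
\end{figure}

\section{Introduction}

The multiflow problem asks to route prescribed amounts between pairs of vertices of a graph without exceeding the edge capacities. The pairs are the edges of a \emph{demand graph} $H$ on the vertex set of the \emph{supply graph} $G$. Feasibility is a linear program, and a central theme of the subject is how far from integral its solutions have to be (see \cite[Part~VII]{Schrijver2003}). In general there is no bound on the denominators, as Lomonosov showed \cite{Lomonosov1985}.

Planarity changes this. Seymour \cite{Seymour1981a} proved that when the union $G+H$ is planar, every feasible instance with integer data has a half-integer solution. If the instance is Eulerian it even has an integer solution. The same holds when $G+H$ has no $K_5$ minor \cite{Seymour1981b}. Without the Euler condition, integer routing is NP-complete for planar $G+H$ \cite{Middendorf1993}, and for planar $G$ with two demand edges on one face \cite{Naves2012}. With the Euler condition it is NP-complete for planar $G$ and unrestricted $H$ \cite{Marx2004}.

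For $G+H$ embedded in a fixed orientable surface, a maximum integer multiflow can be approximated within a constant factor \cite{Huang2020}, but exact feasibility is less well understood. Pfeiffer \cite{Pfeiffer1990} asked whether the following weak form of Seymour's theorem survives on the torus, and showed that it fails on the double torus.
\begin{enumerate}[(A)]
\item \emph{If $G+H$ embeds in the torus and the edge-disjoint paths problem has a quarter-integer solution, must it have a half-integer solution?}
\end{enumerate}

Integrality is equally an issue for the polar problem of realizing distances by a packing of cuts. The Okamura--Seymour theorem \cite{Okamura1981} on terminals in one face has an integer polar, due to Hurkens, Schrijver and Tardos \cite{Hurkens1988}. Okamura \cite{Okamura1983} extended the flow theorem in two ways: to terminals on two faces, and to additional demands from one boundary vertex to arbitrary vertices. Schrijver \cite{Schrijver1989} proved the integer polar of the first extension, and Karzanov \cite{Karzanov1994} treated three and four faces using further metrics. The polar of the second extension is the following question.
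\begin{enumerate}[(A),start=2]
\item \emph{Let $q$ be a vertex on the outer face of a bipartite plane graph. Are there disjoint cuts such that two vertices $s,t$ are separated by $\dist(s,t)$ of them whenever both lie on the outer face or $s=q$?}
\end{enumerate}

Both questions appear in the survey of open problems that closes Schrijver's book \cite{Schrijver2003}, and we know of no earlier answer to either. We show that the answer to (A) is negative and the answer to (B) is positive. For (A) we prove a universality theorem, in the spirit of those for directed two-commodity flows \cite{Itai1978} and three-way transportation polytopes \cite{DeLoera2006}. It also shows that the sphere is the only closed surface on which the denominators are bounded.

\subsection{Main results}

An \emph{instance} consists of undirected graphs $G=(V,E)$ and $H=(V,D)$, with capacities $c\in\Z_{\ge0}^E$ and demands $d\in\Z_{\geq0}^D$. For a demand edge $h=st$, let $\paths_h$ be the set of $s$--$t$ paths in $G$, and let $\paths$ be the disjoint union of these sets. We identify edges and paths with their incidence vectors in $\Z^E$. The \emph{load} of a function $f:\paths\to\R$ is then $\load(f)=\sum_P f(P)\,P$. A \emph{solution} is a function $f\geq0$ with
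\[
 \sum_{P\in\paths_h}f(P)=d(h)\quad\text{for all }h\in D,\qquad \load(f)\le c .
\]
It is \emph{$1/k$-integer} if $kf$ takes integer values.

An instance is \emph{Eulerian} if the capacities and demands incident to each vertex have an even sum. We call it \emph{single-crossing} if $G+H$ can be drawn in the plane with only one crossing, which is between two demand edges. In that case $G$ is planar, and deleting one demand edge makes $G+H$ planar.

For a matrix $A\in\Z_{\ge0}^{m\times n}$ and a vector $b\in\Z_{\geq0}^m$ we consider the polytope
\[
 \Pi(A,b)=\{x\in[0,1]^n: Ax=b\},
\]
and we write $N=\sum_{i,j}A_{ij}$ and $|b|=\sum_i b_i$.

\begin{theorem}\label{thm:main}
Suppose that every column of $A$ has sum at least $2$. There is an Eulerian single-crossing instance with distinguished paths $Q_1,\ldots,Q_n\in\paths$ such that the map
\[
 f\longmapsto\big(f(Q_1),\ldots,f(Q_n)\big)
\]
sends the set of solutions onto $\Pi(A,b)$ and, for every $k\geq1$, sends the set of $1/k$-integer solutions onto $\Pi(A,b)\cap\frac1k\Z^n$. The instance has $O(mN)$ vertices, its capacities and demands are $O(N(m+N)+|b|)$, and it can be constructed in time polynomial in $m+N+|b|$.
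\end{theorem}

The hypotheses on $A$ are only a normalization. Negative coefficients and zero columns can be removed by adding variables $\bar x_j$ with $x_j+\bar x_j=1$, after which one may double all equations.

\paragraph{Denominators and complexity.}
Particular choices of $A$ and $b$ give the following.

\begin{corollary}\label{cor:main}
Among Eulerian single-crossing instances:
\begin{enumerate}[(i)]
\item for every $M\geq2$ there is one with $O(M)$ vertices that has a $1/k$-integer solution if and only if $M$ divides $k$;
\item for every $n\geq1$ there is one with $O(n^2)$ vertices that has a $1/k$-integer solution if and only if $2^n$ divides $k$;
\item for every fixed $k\geq1$ it is strongly NP-complete to decide whether a $1/k$-integer solution exists, even for instances that have a solution.
\end{enumerate}
\end{corollary}

\paragraph{Surfaces and edge-disjoint paths.}
A crossing can be removed with either a handle or a crosscap. For a single-crossing instance, $G+H$ therefore embeds in every closed surface other than the sphere. To obtain an edge-disjoint paths problem, replace each supply edge $e$ by $c(e)$ parallel edges of unit capacity and each demand edge $h$ by $d(h)$ parallel unit demands. This preserves embeddability. It also preserves the existence of a $1/k$-integer solution: such a solution is a multiset of paths of weight $1/k$, and these can be distributed over the parallel copies in groups of at most $k$.

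Corollary~\ref{cor:main}(i) with $M=4$ thus answers question (A) negatively, by an example with $26$ vertices. Part (iii) with $k=1$ shows that the edge-disjoint paths problem is NP-complete when $G+H$ is Eulerian and embedded in the torus, or in the projective plane.

\paragraph{The polar problem.}
In a connected graph, the \emph{cut} $\delta(X)$ is the set of edges with exactly one end in $X\subseteq V$. It \emph{separates} $s$ and $t$ if exactly one of them lies in $X$. A \emph{rooted graph} is a connected bipartite plane graph, with parallel edges allowed, together with a vertex $q$ on its outer face. A pair of distinct vertices is \emph{required} if both lie on the outer face or one of them is $q$. A family of pairwise disjoint cuts is an \emph{exact packing} if every required pair $s,t$ is separated by exactly $\dist(s,t)$ of its members.

\begin{theorem}\label{thm:cuts}
Every rooted graph has an exact packing, and one can be found in polynomial time.
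\end{theorem}

This answers question (B). By subdividing edges, the existence statement extends to positive integer edge lengths under which every cycle is even, each edge being used by at most as many cuts as its length.

\subsection{Questions}

Two extensions remain open.
\begin{enumerate}[1.]
\item The instances of Theorem~\ref{thm:main} have many demand edges, although only two of them cross. \emph{Does every feasible single-crossing instance have a $1/k$-integer solution with $k$ bounded in terms of the number of demand edges?}
\item Theorem~\ref{thm:cuts} and the two-face theorem of \cite{Schrijver1989} extend \cite{Hurkens1988} in different directions. \emph{Does Theorem~\ref{thm:cuts} remain true if the pairs on a second face incident to $q$ are required as well?}
\end{enumerate}

\subsection{Idea of the proofs and outline}

Both proofs use the curves that run through a quadrangulation by crossing each face from one side to the opposite side. In a rectangular grid these curves follow the horizontal and vertical strips, and a shortest path between opposite corners crosses each of them once. If all edges have to be saturated, every strip therefore imposes a linear equation on the flow.

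In Section~\ref{sec:flows} we turn selected cells of a grid into copies of $K_{2,3}$, the standard example in which the cut condition does not imply feasibility \cite{Okamura1981}. Such a cell can shift load between its two strips, so it contributes a variable to both equations. A second grid, attached along the bottom at a few vertices, offers a bypass around each block of vertical strips. The vertical equations then say only that the variables in a block are equal, and the horizontal equations become $Ax=b$. An integer rerouting identity (Lemma~\ref{lem:reroute}) shows that there are no further constraints, either linear or arithmetic.

In Section~\ref{sec:cuts} we fill the faces of a rooted graph with quadrangles, and then fold quadrangles for as long as the required distances are preserved. In the resulting graph, every minimal cut used by a fractional packing has to follow a single curve, and this makes the packing integral.

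\section{Multiflows on a pair of grids}\label{sec:flows}

\subsection{The graph associated to a matrix}

Fix $A$ and $b$ as in Theorem~\ref{thm:main}. Partition $\{1,\ldots,N\}$ into consecutive intervals $J_1,\ldots,J_n$, called \emph{blocks}, where $|J_j|\geq 2$ is the $j$th column sum of $A$. Choose $\rho:\{1,\ldots,N\}\to\{1,\ldots,m\}$ with
\begin{equation}\label{eq:rho}
 |\{p\in J_j:\rho(p)=i\}|=A_{ij}\qquad\text{for all }i,j.
\end{equation}

Start from the grid graph on $\{0,\ldots,N\}\times\{0,\ldots,m\}$. For $1\le p\le N$, the $p$th \emph{marked cell} is the cell with corners
\[
 \mathrm{nw}_p=(p-1,\rho(p)),\quad \mathrm{ne}_p=(p,\rho(p)),\quad
 \mathrm{sw}_p=(p-1,\rho(p)-1),\quad \mathrm{se}_p=(p,\rho(p)-1).
\]
Place a new vertex $z_p$ in this cell and join it to $\mathrm{nw}_p$ and $\mathrm{se}_p$. Call the resulting graph $\Gamma$. Let $\Gamma'$ be a disjoint mirror image of $\Gamma$, drawn below it, and use primes for its vertices and edges. The supply graph $G$ is obtained by identifying $(p,0)$ with $(p,0)'$ when $p=0$ or $p$ is the last element of a block (Figure~\ref{fig:grid}). It has $2(N+1)(m+1)+2N-(n+1)$ vertices, and it has no parallel edges because $|J_j|\ge2$.

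The demand graph consists of the \emph{short} demand edges $z_p\mathrm{sw}_p$ and $z_p\mathrm{ne}_p$, their mirror images, and two \emph{long} demand edges $s_1t_1$ and $s_2t_2$, where
\[
 s_1=(0,m),\quad t_1=(N,m)',\qquad s_2=(0,m)',\quad t_2=(N,m).
\]
The short demand edges can be drawn inside their cells. The long ones can be drawn in the outer face, where they cross once. Every choice of capacities and demands thus gives a single-crossing instance. The reflection exchanging $\Gamma$ and $\Gamma'$ is a symmetry that exchanges the two long demand edges. We put
\[
 S_p=(z_p,\mathrm{nw}_p,\mathrm{ne}_p),\qquad Q_j=S_{\min J_j}.
\]

To describe shortest paths, define $\pi:V\to\Z^2$ as the identity on the grid vertices of $\Gamma$, by $\pi(z_p)=\mathrm{ne}_p$, and on $\Gamma'$ by reflection in the horizontal axis. Each edge of $G$ is mapped to a unit segment. Let $C_p$ be the set of edges of $\Gamma$ mapped to a horizontal segment between abscissae $p-1$ and $p$. Let $K_i$ be the set of edges of $\Gamma$ mapped to a vertical segment between heights $i-1$ and $i$. In particular,
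\[
 z_p\mathrm{nw}_p\in C_p,\qquad z_p\mathrm{se}_p\in K_{\rho(p)}.
\]

\begin{lemma}\label{lem:geodesics}
The ends of each short demand edge are joined by exactly two shortest paths, both of length $2$. A shortest path between the ends of a long demand edge contains exactly one edge of each $K_i$. For each block $J_j$, it contains either exactly one edge of every $C_p$ with $p\in J_j$, or no edge of any of them.
\end{lemma}

\begin{proof}
The only neighbors of $z_p$ are $\mathrm{nw}_p$ and $\mathrm{se}_p$, and each of these is joined by one edge to $\mathrm{sw}_p$ and by one edge to $\mathrm{ne}_p$. Together with the reflection, this gives the first claim.

The images of the ends of a long demand edge have $\ell_1$-distance $N+2m$, and $G$ contains a path of this length between them. The shortest paths are therefore those whose image is monotone in both coordinates. Such a path makes exactly one step between heights $i-1$ and $i$, and for $1\le i\le m$ this step lies in $\Gamma$. It also makes exactly one step between abscissae $p-1$ and $p$, in either $\Gamma$ or $\Gamma'$. If $p$ and $p+1$ belong to the same block, then $\Gamma$ and $\Gamma'$ share no vertex of abscissa $p$. Hence the horizontal steps of one block all lie in the same copy.
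\end{proof}

\subsection{Rerouting the long demands}

We call a shortest path between the ends of a long demand edge a \emph{staircase}. A \emph{rerouting} is an integer-valued function on staircases whose sum over each of $\paths_{s_1t_1}$ and $\paths_{s_2t_2}$ is zero. For $u,v\in\Z^E$ we write $u\equiv v$ if $u-v$ is the load of a rerouting. These congruences can be added and subtracted.

Let $e_p$ be the edge of $\Gamma$ from $(p-1,0)$ to $(p,0)$, and let $r_i$ be the edge of $\Gamma$ from $(0,i-1)$ to $(0,i)$. If $T,B,L,R$ are the top, bottom, left and right sides of the $p$th marked cell, we set
\[
 \omega_p=T+B-L-R\in\Z^E .
\]

\begin{lemma}\label{lem:reroute}
There are reroutings $g_1,\ldots,g_n$ such that
\begin{equation}\label{eq:reroute}
 \load(g_j)+\sum_{p\in J_j}(\omega_p-\omega_p')=-2\sum_{i=1}^m A_{ij}(r_i-r_i').
\end{equation}
They can be computed in time polynomial in $m+N$ and satisfy $\sum_{j,P}|g_j(P)|=O(N(m+N))$.
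\end{lemma}

\begin{proof}
Consider any cell of the grid in $\Gamma$, marked or not, with sides $T,B,L,R$. Every grid path in $\Gamma$ from $s_1$ to $(N,0)$ that moves only right and down extends to an $s_1$--$t_1$ staircase. Comparing two such paths that differ only around the cell gives $T+R\equiv L+B$. Likewise, every grid path in $\Gamma$ from $(0,0)$ to $t_2$ that moves only right and up extends to an $s_2$--$t_2$ staircase, so $L+T\equiv B+R$. The sum and the difference of these two \emph{cell relations} give
\begin{equation}\label{eq:slide}
 2T\equiv2B,\qquad 2R\equiv 2L.
\end{equation}
For the $p$th marked cell it follows that
\begin{equation}\label{eq:omega}
 \omega_p=(L+T-B-R)+2B-2L\equiv 2B-2L\equiv 2e_p-2r_{\rho(p)},
\end{equation}
where the last step applies \eqref{eq:slide} to the cells below it and to the cells on its left. By reflection, $\omega'_p\equiv2e'_p-2r'_{\rho(p)}$.

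Let $P_0$ be the staircase that runs from $s_1$ down to $(0,0)$, along the bottom of $\Gamma$, and then down to $t_1$. Replacing its edges $e_p$ by $e_p'$ for all $p\in J_j$ gives another staircase, so
\begin{equation}\label{eq:bypass}
 \sum_{p\in J_j}(e_p-e_p')\equiv0 .
\end{equation}
Summing \eqref{eq:omega} over $J_j$, subtracting its mirror image, and using \eqref{eq:bypass} and \eqref{eq:rho}, we obtain
\[
 \sum_{p\in J_j}(\omega_p-\omega_p')\equiv-2\sum_{i=1}^mA_{ij}(r_i-r_i').
\]
This is \eqref{eq:reroute}. The derivation uses $O(m+N)$ cell relations for each $p$, and it uses \eqref{eq:bypass} twice for each $j$. Each of these relations is an explicit difference of two staircases, which gives the bounds on size and running time.
\end{proof}

\subsection{Capacities and demands}

For $x\in[0,1]^n$ we define a flow $\varphi_x$ that sends one unit for each short demand edge. For $p\in J_j$ it gives weight
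\begin{align*}
 x_j\quad&\text{to each of the paths }(z_p,\mathrm{nw}_p,\mathrm{ne}_p)\text{ and }(z_p,\mathrm{se}_p,\mathrm{sw}_p),\\
 1-x_j\quad&\text{to each of the paths }(z_p,\mathrm{se}_p,\mathrm{ne}_p)\text{ and }(z_p,\mathrm{nw}_p,\mathrm{sw}_p).
\end{align*}
In $\Gamma'$ we use the mirror images of these paths, with $x_j$ and $1-x_j$ exchanged. The four displayed paths put load $1$ on both edges at $z_p$, load $x_j$ on the top and bottom of the cell, and load $1-x_j$ on its left and right sides. Hence
\begin{equation}\label{eq:shortload}
 \load(\varphi_x)=\load(\varphi_0)+\sum_{j=1}^n x_j\sum_{p\in J_j}(\omega_p-\omega_p').
\end{equation}

With $g_j$ and $P_0$ as in Lemma~\ref{lem:reroute} and its proof, put
\begin{equation}\label{eq:flow}
 f_x=\varphi_x+2|b|\,\mathbf 1_{P_0}+\sum_{j=1}^n\big(|g_j|+x_jg_j\big),
\end{equation}
where $|g_j|$ is the pointwise absolute value. This function is nonnegative and supported on shortest paths, and $f_x(Q_j)=x_j$. The amount that it sends for a demand edge $h$ is an integer independent of $x$, and we take this integer as the demand $d(h)$. By \eqref{eq:reroute} and \eqref{eq:shortload},
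\begin{equation}\label{eq:load}
 \load(f_x)=\load(f_0)-2\sum_{i=1}^m(Ax)_i\,(r_i-r_i').
\end{equation}
We accordingly define the capacities by
\begin{equation}\label{eq:capacity}
 c=\load(f_0)-2\sum_{i=1}^m b_i\,(r_i-r_i').
\end{equation}
They are integers, and they are nonnegative because $P_0$ contains every $r_i$.

The instance is Eulerian. Indeed, each path forms a cycle with its demand edge and $f_0$ is integer-valued, so $\load(f_0)$ and $d$ together have an even sum at every vertex. The vector $c-\load(f_0)$ has even entries.

\begin{proposition}\label{prop:necessary}
If $f$ is a solution of this instance, then $(f(Q_1),\ldots,f(Q_n))\in\Pi(A,b)$.
\end{proposition}

\begin{proof}
For $u\in\R^E$ and $F\subseteq E$, write $u(F)=\sum_{e\in F}u(e)$. Since $f_0$ uses only shortest paths, \eqref{eq:capacity} gives
\[
 c(E)=\load(f_0)(E)=\sum_{st\in D}d(st)\dist(s,t)\le\load(f)(E)\le c(E).
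\]
Equality holds throughout. Thus $f$ uses only shortest paths and $\load(f)=c$.

Put $y_p=f(S_p)$, which lies in $[0,1]$. By Lemma~\ref{lem:geodesics} the other shortest path from $z_p$ to $\mathrm{ne}_p$ carries $1-y_p$. The four shortest paths for the demands at $z_p$ are contained in $C_p\cup K_{\rho(p)}$, and their edges are distributed as follows.
\[
\begin{array}{c|cccc}
 &(z_p,\mathrm{nw}_p,\mathrm{ne}_p)&(z_p,\mathrm{se}_p,\mathrm{ne}_p)&(z_p,\mathrm{nw}_p,\mathrm{sw}_p)&(z_p,\mathrm{se}_p,\mathrm{sw}_p)\\\hline
 C_p&2&0&1&1\\
 K_{\rho(p)}&0&2&1&1
\end{array}
\]
The shortest paths for the short demands in $\Gamma'$ use no edge of $\Gamma$. Let $\Delta$ be the sum of the two long demands, and let $\tau_j$ be the total weight under $f$ of the staircases that cross block $J_j$ in $\Gamma$. Lemma~\ref{lem:geodesics} and the table give
\begin{equation}\label{eq:strips}
 \load(f)(C_p)=\tau_j+1+2y_p\quad(p\in J_j),\qquad
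 \load(f)(K_i)=\Delta+\sum_{p:\,\rho(p)=i}(3-2y_p).
\end{equation}
The same formulas hold for $f_0$, with every $y_p$ replaced by $0$ and each $\tau_j$ by some number $\tau_j^0$.

By \eqref{eq:capacity}, the loads of $f$ and $f_0$ have the same total on $C_p$. Hence $2y_p=\tau_j^0-\tau_j$ for all $p\in J_j$. In particular $y_p$ is constant on $J_j$, where it equals $x_j:=f(Q_j)$. On $K_i$ the total load of $f$ is smaller than that of $f_0$ by $2b_i$. Therefore \eqref{eq:strips} and \eqref{eq:rho} give
\[
 b_i=\sum_{p:\,\rho(p)=i}y_p=\sum_{j=1}^nA_{ij}x_j. \qedhere
\]
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that the instance is Eulerian and single-crossing. By Proposition~\ref{prop:necessary}, every solution is sent to a point of $\Pi(A,b)$. The coordinates of this point are values of the solution, so they lie in $\frac1k\Z$ if the solution is $1/k$-integer.

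Conversely, let $x\in\Pi(A,b)$. Then $\load(f_x)=c$ by \eqref{eq:load} and \eqref{eq:capacity}, so $f_x$ is a solution that is sent to $x$. By \eqref{eq:flow}, each value of $f_x$ is an affine function of $x$ with integer coefficients. Hence $f_x$ is $1/k$-integer whenever $x\in\frac1k\Z^n$. The bounds on the data and the running time follow from Lemma~\ref{lem:reroute}, \eqref{eq:flow} and \eqref{eq:capacity}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (i), apply Theorem~\ref{thm:main} to the single equation $Mx=1$. The resulting instance has $6M+2$ vertices.

For (ii), use the equations $2x_1=1$ and $x_{j-1}+2x_j=1$ for $2\le j\le n$. Here $m=n$ and $N=3n-1$. The unique solution lies in $(0,1)^n$, and by induction $x_j$ is an odd integer divided by $2^j$.

For (iii), membership in NP follows by describing $kf$ as one integer arc flow for each demand edge. For hardness we use exact cover by $3$-element sets, which is NP-complete even when each element lies in exactly three of the sets \cite{Gonzalez1985}. Let $A_0$ be the element--set incidence matrix, and apply Theorem~\ref{thm:main} with $A=kA_0$ and $b=(1,\ldots,1)$. All capacities and demands are polynomially bounded. The vector with all coordinates $1/(3k)$ lies in $\Pi(A,b)$, so the instance has a solution. A vector $x\in\frac1k\Z^n$ lies in $\Pi(A,b)$ exactly when $y=kx$ is a nonnegative integer solution of $A_0y=b$, that is, the incidence vector of an exact cover.
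\end{proof}

\section{Packing cuts}\label{sec:cuts}

\subsection{Preliminaries on fractional packings}

We use the following theorem of Okamura \cite{Okamura1983}. Let $G$ be a plane graph with a vertex $q$ on its outer face, and suppose that every demand edge either has both ends on the outer face or is incident to $q$. Then, for nonnegative real capacities and demands, a solution exists provided that the capacity of every cut is at least the total demand that it separates.

Recall that a \emph{bond} is an inclusion-minimal nonempty cut.

\begin{lemma}\label{lem:fractional}
In a rooted graph there are weights $\lambda_C\ge0$ on the bonds $C$ such that
\begin{equation}\label{eq:fractional}
 \sum_{C\ni e}\lambda_C\le1,\qquad \sum_{C\text{ separates }s,t}\lambda_C\geq\dist(s,t)
\end{equation}
for every edge $e$ and every required pair $s,t$. For any such weights, a shortest path between a required pair has at most one edge in each bond of positive weight, and each of its edges lies in such a bond.
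\end{lemma}

\begin{proof}
First allow weights on all cuts. If \eqref{eq:fractional} had no solution, Farkas' lemma would give capacities $c\geq0$ and demands $d\ge0$ on the required pairs that satisfy the cut condition and have $c(E)<\sum d(st)\dist(s,t)$. No multiflow can exist under this inequality, which contradicts Okamura's theorem.

Every cut is a disjoint union of bonds. If it separates $s$ and $t$, then an $s$--$t$ path meets one of these bonds an odd number of times, so that bond separates $s$ and $t$ too. We may therefore pass the weight of each cut to each of its bonds.

Finally, for a shortest path $P$ between a required pair $s,t$ we have
\[
 \dist(s,t)\le\sum_{C\text{ separates }s,t}\lambda_C\le\sum_C\lambda_C\,|C\cap P|\le|P|=\dist(s,t).
\]
Equality in the second and third inequalities gives the last two claims.
\end{proof}

\subsection{Filling and folding faces}

Call a rooted graph \emph{quadrangular} if each of its inner faces has degree $2$ or $4$. The boundary walks of faces need not be simple. To reduce to this case we fill each large face with the dual of a chord diagram. That such duals realize the chord-crossing distances on their boundary is shown in the proof of \cite[Proposition~3]{Budd2026}. We need only the case in which all chords cross, and we include the argument for it.

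\begin{lemma}\label{lem:fill}
Every rooted graph $G=(V,E)$ is a subgraph of a quadrangular rooted graph with $O(|E|^2)$ edges, the same outer face and root, and the same distances between vertices of $G$.
\end{lemma}

\begin{proof}
Consider an inner face of degree $2\ell\geq6$. Draw $\ell$ pairwise crossing straight chords in a disk, with no three through a point. The dual graph $W$ has a vertex for each region and an edge for each chord segment. Its inner faces are quadrangles and its boundary is a cycle of length $2\ell$. Two boundary regions at distance $j\le\ell$ along this cycle are separated by $j$ chords. Each edge of $W$ crosses one chord, so their distance in $W$ is also $j$.

Glue $W$ into the face by mapping its boundary cycle onto the boundary walk. Any passage through $W$ between two boundary vertices can be replaced by a part of the boundary walk that is no longer, so the old distances are unchanged. We do this for every inner face of degree at least $6$. All faces of the resulting connected plane graph have even degree, so it is bipartite.
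\end{proof}

Now let $uv$ and $vw$ be consecutive sides of an inner face of a quadrangular rooted graph, with $u\neq w$. The \emph{fold} at this corner draws an arc from $u$ to $w$ across the face and contracts it. It identifies two vertices of the same color, keeps every edge, and replaces the quadrangle by two faces of degree $2$. The result is a quadrangular rooted graph with one vertex fewer, and vertices of the outer face remain on the outer face. We call the fold \emph{safe} if it preserves the distance of every required pair. Shortening distances across inner faces for as long as the terminal distances allow is a reduction used by Karzanov (see \cite[Section~2]{Karzanov2018}).

\begin{lemma}\label{lem:fold}
If a fold is safe and the folded graph has an exact packing, then so does the original graph. If the fold at $uv,vw$ is not safe, then both edges lie on one shortest path between a required pair.
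\end{lemma}

\begin{proof}
A cut $\delta(X)$ of the folded graph is the same edge set as the cut of the preimage of $X$. Under a safe fold, required pairs are mapped to required pairs at the same distance. An exact packing thus pulls back to an exact packing.

After folding, the distance between the images of $s$ and $t$ is
\[
 \min\{\dist(s,t),\ \dist(s,u)+\dist(w,t),\ \dist(s,w)+\dist(u,t)\}.
\]
If the fold is not safe, then some required pair, suitably ordered, has $\dist(s,u)+\dist(w,t)<\dist(s,t)$. The two sides have the same parity because $u$ and $w$ have the same color. Hence $\dist(s,u)+2+\dist(w,t)\le\dist(s,t)$. A shortest $s$--$u$ path, followed by $uv$, $vw$ and a shortest $w$--$t$ path, is therefore a shortest $s$--$t$ path.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cuts}}

In a quadrangular rooted graph we pair up the sides of each inner face as follows. The two sides of a face of degree $2$ are paired. In a face with boundary walk $v_0v_1v_2v_3$ on four distinct vertices, opposite sides are paired. In the remaining case we can label the walk so that $v_0=v_2$, and we pair $v_0v_1$ with $v_1v_2$ and $v_2v_3$ with $v_3v_0$. These pairs generate an equivalence relation on the edges, whose classes we call \emph{strands}.

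\begin{proposition}\label{prop:strands}
If a quadrangular rooted graph has no safe fold, then its strands form an exact packing.
\end{proposition}

\begin{proof}
We first check that every strand $S$ is a cut. Each inner face has an even number of sides in $S$, because these sides come in pairs. Every edge has two sides, so the outer face has an even number of sides in $S$ as well. Face boundaries generate the cycle space, so $S$ meets every cycle in an even number of edges. Hence $S$ is a cut.

Take weights $\lambda$ as in Lemma~\ref{lem:fractional}, and let $C$ be a bond with $\lambda_C>0$. We claim that $C$ contains both or neither of any two paired sides. This is clear when the two sides have the same ends, so consider a face on four distinct vertices. None of the folds at its corners is safe. By Lemmas~\ref{lem:fold} and~\ref{lem:fractional}, $C$ does not contain two consecutive sides of the face. Being a cut, it contains an even number of them. It therefore contains either no side or exactly two opposite sides, which proves the claim.

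It follows that $C$ is a union of strands. Strands are nonempty cuts and $C$ is minimal, so $C$ is a single strand. Conversely, in a bipartite graph every edge lies on a shortest path starting at $q$, and hence, by Lemma~\ref{lem:fractional}, in a bond of positive weight. The strands are thus exactly the bonds of positive weight.

By the first inequality in \eqref{eq:fractional}, each weight is at most $1$. By the second, every required pair $s,t$ is then separated by at least $\dist(s,t)$ strands. It cannot be separated by more, since the strands are disjoint and each separating strand meets a shortest $s$--$t$ path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cuts}]
Enlarge the given graph $G$ by Lemma~\ref{lem:fill}, and perform safe folds until none is left. The process ends because each fold removes a vertex. By Proposition~\ref{prop:strands}, the strands of the final graph form an exact packing. By Lemma~\ref{lem:fold} it pulls back to an exact packing of the enlarged graph. Replacing each of its cuts $\delta(X)$ by the cut of $X\cap V$ in $G$ preserves disjointness and the separation of vertices of $G$. Since the distances in $G$ agree with those in the enlarged graph, we obtain an exact packing of $G$.

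The enlarged graph has polynomial size, safety of a fold can be tested by breadth-first searches, and the strands can be read off from the faces. The construction therefore takes polynomial time.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Budd2026} T.~Budd, \emph{Double-scaled SYK from boundary metrics of planar maps}, arXiv:2607.01995 (2026).

\bibitem{DeLoera2006} J.~A. De~Loera and S.~Onn, \emph{All linear and integer programs are slim 3-way transportation programs}, SIAM J. Optim. 17 (2006), 806--821.

\bibitem{Gonzalez1985} T.~F. Gonzalez, \emph{Clustering to minimize the maximum intercluster distance}, Theoret. Comput. Sci. 38 (1985), 293--306.

\bibitem{Huang2020} C.-C. Huang, M.~Mari, C.~Mathieu and J.~Vygen, \emph{Approximating maximum integral multiflows on bounded genus graphs}, arXiv:2005.00575 (2020).

\bibitem{Hurkens1988} C.~A.~J. Hurkens, A.~Schrijver and \'E.~Tardos, \emph{On fractional multicommodity flows and distance functions}, Discrete Math. 73 (1988), 99--109.

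\bibitem{Itai1978} A.~Itai, \emph{Two-commodity flow}, J. ACM 25 (1978), 596--611.

\bibitem{Karzanov1994} A.~V. Karzanov, \emph{Paths and metrics in a planar graph with three or more holes, I: Metrics}, J. Combin. Theory Ser. B 60 (1994), 1--18.

\bibitem{Karzanov2018} A.~V. Karzanov, \emph{An efficient algorithm for packing cuts and $(2,3)$-metrics in a planar graph with three holes}, arXiv:1803.07020 (2018).

\bibitem{Lomonosov1985} M.~V. Lomonosov, \emph{Combinatorial approaches to multiflow problems}, Discrete Appl. Math. 11 (1985), 1--93.

\bibitem{Marx2004} D.~Marx, \emph{Eulerian disjoint paths problem in grid graphs is NP-complete}, Discrete Appl. Math. 143 (2004), 336--341.

\bibitem{Middendorf1993} M.~Middendorf and F.~Pfeiffer, \emph{On the complexity of the disjoint paths problem}, Combinatorica 13 (1993), 97--107.

\bibitem{Naves2012} G.~Naves, \emph{The hardness of routing two pairs on one face}, Math. Program. 131 (2012), 49--69.

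\bibitem{Okamura1983} H.~Okamura, \emph{Multicommodity flows in graphs}, Discrete Appl. Math. 6 (1983), 55--62.

\bibitem{Okamura1981} H.~Okamura and P.~D. Seymour, \emph{Multicommodity flows in planar graphs}, J. Combin. Theory Ser. B 31 (1981), 75--81.

\bibitem{Pfeiffer1990} F.~Pfeiffer, \emph{Zur Komplexit\"at des Disjunkte-Wege-Problems}, Ph.D. thesis, Universit\"at Bonn, 1990; cited after \cite{Schrijver2003}.

\bibitem{Schrijver1989} A.~Schrijver, \emph{Distances and cuts in planar graphs}, J. Combin. Theory Ser. B 46 (1989), 46--57.

\bibitem{Schrijver2003} A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, Berlin, 2003.

\bibitem{Seymour1981a} P.~D. Seymour, \emph{On odd cuts and plane multicommodity flows}, Proc. London Math. Soc. (3) 42 (1981), 178--192.

\bibitem{Seymour1981b} P.~D. Seymour, \emph{Matroids and multicommodity flows}, European J. Combin. 2 (1981), 257--290.

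\end{thebibliography}

\end{document}
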